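# Distributed Asymptotic Equivalence under Communication Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sharpest results on distributed nonparametric inference concern the Gaussian white noise model, while other models have been treated one problem at a time. We determine exactly when the Gaussian model can stand in for them. Each of $m$ machines holds $n$ observations from a smooth density or regression model, with parameter in a Sobolev ball of order $r$. Up to an arbitrarily small relative change of $n$, this network is asymptotically equivalent to a network of white noise observations, for all protocols, budgets and bounded losses at once, if and only if $m=o(n^{2r-1})$. For estimation in quadratic loss the comparison extends to a larger range, which includes $m\le n^\gamma$ for every $\gamma<2r$. As an application we obtain the exact asymptotic minimax risk at intermediate budgets in Gaussian, binary, Poisson and heteroskedastic regression and in density estimation.

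## 1 Distributed Experiments

When a sample is spread over many machines and few bits can be exchanged, the attainable accuracy depends on the communication budget as well as on the sample size. This dependence is best understood in the Gaussian white noise model. Zhu and Lafferty (2018a) and Cai and Wei (2022) derived the estimation rates there, the latter also the cost of adaptation, and Szabó, Vuursteen and van Zanten (2023) derived the testing rates.

Sampling models have required separate arguments. Gaussian regression was studied by Szabó and van Zanten (2020), and density estimation with one observation per machine by Barnes, Han and Özgür (2020) and Acharya et al. (2021). Zaman and Szabó (2022) asked for a general theory. They showed that five standard models share the Gaussian $L_2$ estimation rate, up to logarithmic factors, when $m\le n^\gamma$ with $\gamma<2r$. Yuan, Guo and Huang (2025) found the rates of these models for all $m$, again up to logarithmic factors. These results concern one loss, and they do not say whether the models agree in other decision problems.

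For a single machine such questions are settled by Le Cam's theory. Density estimation and regression are asymptotically equivalent to white noise for smoothness above $1/2$ (Brown and Low, 1996; Nussbaum, 1996; Grama and Nussbaum, 2002), and not at $1/2$ (Brown and Zhang, 1998). In a network each machine has to transform its own data, so the errors accumulate. For density estimation with Hölder smoothness $1/2<r\le1$, the squared Le Cam distance is of order $n^{(1-2r)/(1+2r)}$ (Ray and Schmidt-Hieber, 2018). An error of this size allows fewer than $n^{1/3}$ machines. The closest earlier work is that of Vuursteen (2024), who used Le Cam's theory machine by machine for distributions on $d$ points, under the condition $md\log d=o(\sqrt n)$.

In this paper we prove a distributed equivalence theorem with a necessary and sufficient condition on the number of machines. The main step is to show that giving up a small fraction of the local sample reduces the squared error per machine to $n^{1-2r}$, for every $r>1/2$.

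Section 2 states the results, Section 3 gives examples and Section 4 discusses open questions. The equivalence theorem is proved in Section 5 and the estimation results in Section 6. The examples are verified in Section 7, and three auxiliary lemmas are proved in Section 8.

### 1.1 Notation

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$, $a_n\asymp b_n$ if also $b_n\lesssim a_n$, $a_n\ll b_n$ if $a_n/b_n\to0$, and $a_n\sim b_n$ if $a_n/b_n\to1$. Limits are taken as $n\to\infty$ with $m=m_n$, and $N=mn$. The constants $c,C>0$ may change between lines and never depend on $n$, $m$ or the unknown function. The Sobolev space $B^r_{2,2}$ on $[0,1]$ is denoted by $H^r$, and $\log$ is the natural logarithm.

## 2 Main results

Let $\Theta$ be an open interval, $\mu$ a $\sigma$-finite measure on a standard Borel space $\mathcal X$, and $q_\theta=e^{\ell_\theta}$, $\theta\in\Theta$, positive functions on $\mathcal X$. In the *sampling network* each of $m$ machines observes $n$ independent pairs $(T,X)$ with density $q_{f(t)}(x)$ on $[0,1]\times\mathcal X$. We write $P_f^n$ for the law of one local sample and consider two cases.

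- *Regression:* every $q_\theta$ is a probability density.
- *Density estimation:* $\mathcal X$ is a single point of unit mass, $q_\theta=\theta$, and $f$ is a probability density.

**Assumption 1 (Smooth model).** The map $\theta\mapsto\ell_\theta(x)$ is infinitely differentiable, and $\int|\partial_\theta^j\ell_\theta|^kq_\theta\,d\mu$ is locally bounded in $\theta$ for all $j,k\ge1$. The Fisher information $I(\theta)=\int\dot\ell_\theta^2q_\theta\,d\mu$ is positive, and distinct values of $\theta$ give distinct measures $q_\theta\mu$.

By Taylor's formula, $\theta\mapsto q_\theta$ is then smooth in $L_1(\mu)$ and $\theta\mapsto\sqrt{q_\theta}$ is smooth in $L_2(\mu)$. Hence a primitive $\Gamma$ of $\sqrt I$ is a smooth diffeomorphism onto its range. Let $Q_g^\nu$ be the law of
$$dZ(t)=g(t)\,dt+\nu^{-1/2}dW(t),\qquad t\in[0,1].$$
In the *white noise network of size $\nu$* the machines observe independent draws from $Q^\nu_{\Gamma\circ f}$.

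Fix $r,L>0$ and a compact interval $J\subset\Theta$. The parameter set is
$$\mathcal F=\{f:[0,1]\to J:\ \|f\|_{H^r}\le L\},$$
with the further condition $\int f=1$ in density estimation. We assume that $\mathcal F$ contains a constant $f_0$ in the interior of $J$ with $\|f_0\|_{H^r}<L$.

In a *protocol* the machines write bits on a public board. Each bit may depend on the writer's data and private randomness, on the board, and on shared randomness if there is any. The board and the shared randomness determine who writes next and when to stop. Together they form the transcript $Y$, from which the output is computed. In a *one-round* protocol no machine reads the board.

**Definition 1.** The two networks are *asymptotically equivalent* if for every $\delta\in(0,1)$ there is a sequence $\varepsilon_n\to0$ with the following properties.

1. Every protocol in the white noise network of size $(1-\delta)n$ has a counterpart in the sampling network.
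2. Every protocol in the sampling network has a counterpart in the white noise network of size $(1+\delta)n$.

A counterpart has the same budgets, rounds and shared randomness as the given protocol, and the laws of the two outputs are within $\varepsilon_n$ in total variation for every $f\in\mathcal F$.

The two risk functions then differ by at most $\varepsilon_n$ for every loss with values in $[0,1]$. By a diagonal argument one may also let $\delta$ tend to zero slowly.

**Theorem 1 (Distributed equivalence).** Under Assumption 1, for every $r>0$, the sampling network and the white noise network are asymptotically equivalent if and only if
$$m=o(n^{2r-1}).$$

For $m=1$ this is the classical condition $r>1/2$. Each direction follows from a stronger statement, given next.

### 2.1 Lower bounds

Beyond the threshold the white noise network falls short of the sampling network, even if it is given interaction and any constant multiple of the data and the bits.

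**Theorem 2.** Suppose that Assumption 1 holds and $m\gtrsim n^{2r-1}$. For every $A\ge1$ there are $\varepsilon>0$, budgets $B\asymp n$ and losses with values in $\{0,1\}$ such that, for large $n$:

1. in the sampling network, a one-round protocol with $B$ bits per machine has maximal risk at most $1/2-2\varepsilon$ over $\mathcal F$;
2. in the white noise network of size $An$, every protocol with $AmB$ bits in total has maximal risk at least $1/2-\varepsilon$.

The reason is that $n$ points can be described at resolution $1/(\Lambda n)$ with about $n\log\Lambda$ bits, whereas white noise has $\Lambda n$ coordinates at that resolution. The decision problem is modelled on that of Brown and Zhang (1998). Bit constraints were used to separate two models by Vuursteen (2024).

### 2.2 Upper bounds

Below the threshold each machine can convert its data on its own.

**Theorem 3 (Local conversion).** Let Assumption 1 hold, $r>1/2$ and $\delta\in(0,1)$. There are Markov kernels $\mathsf K_n$ and $\mathsf K_n'$ such that, for all $m$ and all $f\in\mathcal F$,
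$$\big\|(\mathsf K_nP_f^n)^{\otimes m}-(Q_{\Gamma\circ f}^{(1-\delta)n})^{\otimes m}\big\|_{TV}+\big\|(\mathsf K_n'Q_{\Gamma\circ f}^{(1+\delta)n})^{\otimes m}-(P_f^n)^{\otimes m}\big\|_{TV}\le C\sqrt{m\,n^{1-2r}}.$$

The rate of Ray and Schmidt-Hieber (2018) shows that such a bound fails in general for $\delta=0$, already when $m=1$.

We comment briefly on the proof. The unit interval is cut into cells, each holding a large constant number of observations. In each cell a central limit coupling converts the data with a small but constant relative error. We cancel this error, to any order in the local parameter, by treating a small random fraction of the cells differently. Such a cell draws two candidate outputs and chooses between them with a coin whose bias depends on the unknown parameter. The coin is built from reserved data near the cell. Since few cells need a coin, a reserve of relative size $\delta$ suffices.

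Localization by a pilot estimator follows Nussbaum (1996). The coin is an approximate Bernoulli factory in the sense of Keane and O'Brien (1994). Trading signal strength for a very accurate reduction also appears in Brennan, Bresler and Huleihel (2018) and Lou, Bresler and Pananjady (2024).

**Remark 1.** Call a class of protocols *stable* if it is closed under two operations: each machine first applies a Markov kernel to its own data, and a map is applied to the output. Bit budgets, limits on interaction and user-level local differential privacy all define stable classes. Theorem 3 transfers procedures within any stable class. Its proof shows that one pair of kernels serves all $r$ in a compact subset of $(1/2,\infty)$, so adaptive procedures transfer as well.

### 2.3 Minimax estimation

For estimation the comparison extends beyond the threshold of Theorem 1. Let $r>1/2$, $e_j(t)=\sqrt2\cos(\pi jt)$ and
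$$U(L)=\Big\{u=\sum_{j\ge1}u_je_j:\ \sum_jj^{2r}u_j^2\le L^2\Big\}.$$
In regression define $f_u$ by $\Gamma\circ f_u=g_0+u$, for a constant $g_0$. In density estimation, where $\Gamma(\theta)=2\sqrt\theta$, define it by $\Gamma\circ f_u=(4-\|u\|_2^2)^{1/2}+u$. We assume that the right-hand sides stay in a compact subset of $\Gamma(\Theta)$.

For a stable class of protocols let
$$\rho_P=\inf_{\hat u}\sup_{u\in U(L)}\mathbb E\|\hat u-u\|_2^2$$
be the minimax risk in the sampling network with parameter $f_u$. Let $\rho_Q$ be the same quantity when each machine observes $Q_u^n$.

**Theorem 4.** Let Assumption 1 hold, let $m$ be bounded by a power of $n$, and suppose that $\rho_Q\ge n^{-2r+\varepsilon}$ for some $\varepsilon>0$. Then $\rho_P\sim\rho_Q$ in regression. In density estimation all limit points of $\rho_P/\rho_Q$ lie in $[(1+L^2/4)^{-3},1]$.

Since $\rho_Q\gtrsim N^{-2r/(1+2r)}$ even without constraints, the theorem applies to every stable class when $m\le n^\gamma$ with $\gamma<2r$. For $m=n^\gamma$ with $\gamma>2r$ the conclusion can fail. With $n$ bits per machine, the sampling models of Yuan, Guo and Huang (2025) attain the unconstrained rate up to logarithms, while the white noise network loses a power of $n$.

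Exact constants can now be computed in the Gaussian model and carried over.

**Theorem 5 (Exact minimax risk).** Let Assumption 1 hold and suppose that, for some $\varepsilon>0$,
$$n^{\frac1{1+2r}+\varepsilon}\le mB\le n^{1+2r-\varepsilon},\qquad(\log n)^2\le B\ll N^{\frac1{1+2r}}.$$
Then, in regression and in density estimation,
$$\rho_P\sim r^{\frac r{1+r}}\,(1+r)^{\frac{1-r}{1+r}}\,L^{\frac2{1+r}}\,(2NB\log2)^{-\frac r{1+r}}.$$
This holds both for one-round protocols with shared randomness and $B$ bits per machine, and for interactive protocols with $mB$ bits in total.

This is an analogue of the theorem of Pinsker (1980) for the intermediate regime of Zaman and Szabó (2022). For one Gaussian machine, exact constants under a bit budget were found by Zhu and Lafferty (2018b).

## 3 Examples

The first five models below are those of Zaman and Szabó (2022). The last includes Cauchy errors. It falls outside their sufficient conditions, which ask that the log-likelihood ratio be affine in a single statistic.

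| Model | Observation | $\Theta$ | $\Gamma(\theta)$ |
|---|---|---|---|
| Gaussian regression | $X\mid T\sim N(f(T),1)$ | $\mathbb R$ | $\theta$ |
| Density estimation | $T\sim f$ | $(0,\infty)$ | $2\sqrt\theta$ |
| Binary regression | $X\mid T\sim\mathrm{Bern}(f(T))$ | $(0,1)$ | $2\arcsin\sqrt\theta$ |
| Poisson regression | $X\mid T\sim\mathrm{Pois}(f(T))$ | $(0,\infty)$ | $2\sqrt\theta$ |
| Heteroskedastic regression | $X\mid T\sim N(0,f(T))$ | $(0,\infty)$ | $2^{-1/2}\log\theta$ |
| Student regression | $X-f(T)\mid T\sim t_k$ | $\mathbb R$ | $\theta\sqrt{(k+1)/(k+3)}$ |

**Proposition 1.** These six models satisfy Assumption 1, so Theorems 1–5 apply to each of them.

## 4 Concluding remarks and future work

Two thresholds govern the Gaussian approximation of a network. It is valid for all decision problems exactly when $m\ll n^{2r-1}$, and for quadratic estimation it remains valid up to the exponent $2r$.

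Our notion of equivalence allows the local sample size to change by a factor $1+o(1)$. This does not affect the exact risks above, but we do not know the threshold when the sample sizes must be equal. The kernels need not preserve privacy at the level of single observations, and we have not studied their computational cost. Multivariate and unknown designs are further natural questions.

## 5 Proofs of the lower and upper bounds

Theorem 3 gives the sufficiency in Theorem 1, because $m=o(n^{2r-1})$ forces $r>1/2$. Theorem 2, applied along a subsequence, gives the necessity.

### 5.1 Proof of Theorem 2

We use a Fisher information bound of the kind proved by Barnes, Han and Özgür (2020) and Barnes and Özgür (2021). We include the proof because the constant is needed for Theorem 5.

**Lemma 1.** Suppose that each machine observes $Q_g^\nu$ and that a protocol uses at most $\bar B$ bits in total. For orthonormal $\phi_1,\dots,\phi_d$, let $\mathcal I_j$ be the Fisher information of the transcript for $t\mapsto g+t\phi_j$ at $t=0$. Then $\sum_j\mathcal I_j\le2\nu\bar B\log2$.

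*Proof.* Condition on the shared randomness. Put $Z_{kj}=\int\phi_j\,dW^{(k)}$, so that $Z=(Z_{kj})$ is standard normal. The $j$th score of $Y$ is $\sqrt\nu\sum_k\mathbb E[Z_{kj}|Y]$.

The probability of a transcript given the data factorizes over the machines, so the machines remain independent given $Y$. For $k\ne l$ this gives $\mathbb E\big(\mathbb E[Z_{kj}|Y]\,\mathbb E[Z_{lj}|Y]\big)=\mathbb EZ_{kj}Z_{lj}=0$. Hence $\sum_j\mathcal I_j=\nu\,\mathbb E|\mathbb E[Z|Y]|^2$.

For $z=\mathbb E[Z|Y=y]$, Jensen's inequality gives
$$e^{|z|^2}\le\mathbb E[e^{z\cdot Z}|Y=y]\le e^{|z|^2/2}/\mathbb P(Y=y).$$
Thus $\mathbb E|\mathbb E[Z|Y]|^2$ is at most twice the entropy of $Y$, and $Y$ takes at most $2^{\bar B}$ values. ∎

**The decision problem.** Let $\chi\ne0$ be smooth and supported in $(0,1)$, odd about $1/2$, and satisfy $0\le\chi\le1$ on $(0,1/2)$. For an integer $\Lambda\ge2$ and $\tau\in(0,1]$, put $d=\Lambda n$, $a=\tau N^{-1/2}$ and
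$$f_\beta(t)=f_0+a\sum_{j=1}^d\beta_j\chi(dt-j+1),\qquad\beta\in[-1,1]^d.$$
Then $\|f_\beta-f_0\|_{H^r}\lesssim ad^r\lesssim\tau\Lambda^r$ and $a\to0$. So all $f_\beta$ lie in $\mathcal F$ for large $n$, provided $\tau$ is small in terms of $\Lambda$.

An action is a vector $\Delta\in\mathbb R^d$. The loss is $1\{\Delta\cdot\beta\le0\}$ if $f=f_\beta$ with $|\beta|^2\ge d/4$, and zero for all other $f$. The constants below do not depend on $\Lambda$ or $\tau$.

**The sampling network.** Call an observation *marked* if $\dot\ell_{f_0}(X)>0$, and put $\pi(\theta)=\int1\{\dot\ell_{f_0}>0\}q_\theta\,d\mu$. In both regression and density estimation, $\pi(f_0)>0$ and $\pi'(f_0)>0$.

Each machine sends the numbers of its marked observations in the $2d$ halves of the intervals $[(j-1)/d,j/d)$. There are at most $\binom{n+2d}n$ possible messages, so $B=\lceil n\log_2(e(1+2\Lambda))\rceil$ bits suffice. Let $\Delta_j$ be the total count in the left half of the $j$th interval minus that in the right half.

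Then $\Delta\cdot\beta$ is a sum of $N$ i.i.d. variables bounded by one. If $|\beta|^2\ge d/4$, their variance is at least $c$ and their mean is
$$\frac1d\sum_j\beta_j\int_0^{1/2}\big[\pi(f_0+a\beta_j\chi)-\pi(f_0-a\beta_j\chi)\big]dt\ge ca.$$
By the Berry–Esseen theorem the risk is at most $1/2-c_1\tau+o(1)$, for some $c_1>0$.

**The white noise network.** Use the prior $\beta_j=\sin\vartheta_j$, with $\vartheta$ standard normal in $\mathbb R^d$. The derivatives of the drift with respect to the $\vartheta_j$ have disjoint supports and squared norms at most $Ca^2/d$. By Lemma 1, the Fisher information matrix of $Y$ for $\vartheta$ has trace at most
$$C\frac{a^2}d\cdot An\cdot AmB\le CA^2\tau^2\frac{\log\Lambda}\Lambda.$$

The Gaussian logarithmic Sobolev inequality (Gross, 1975) states that $\mathrm{Ent}(h)\le\frac12\mathbb E(|\nabla h|^2/h)$ for positive $h$. Apply it to $h(\vartheta)=\mathbb P(Y=y|\vartheta)$, given the shared randomness, and sum over $y$. It follows that the mutual information of $\vartheta$ and $Y$ obeys the same bound as the trace. By Pinsker's inequality, their joint law is within $CA\tau\sqrt{\log\Lambda/\Lambda}$ of the product of the marginals.

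Under that product $\mathbb P(\Delta\cdot\beta\le0)\ge1/2$ by symmetry. Also $\mathbb P(|\beta|^2<d/4)\to0$, because $\mathbb E\sin^2\vartheta_1>1/4$. The Bayes risk is therefore at least
$$1/2-CA\tau\sqrt{\log\Lambda/\Lambda}-o(1).$$
Choose $\Lambda$ with $CA\sqrt{\log\Lambda/\Lambda}\le c_1/4$, then choose $\tau$, and take $\varepsilon=c_1\tau/3$. ∎

### 5.2 Proof of Theorem 3

Assumption 1 is unchanged by the reparametrization $\theta\mapsto\Gamma(\theta)$. We therefore take $I\equiv1$, write $g$ for the unknown function, and keep the letter $J$ for its range.

Let $\bar P_g^\nu$ be the law of a Poisson process on $[0,1]\times\mathcal X$ with intensity $\nu q_{g(t)}(x)$. We call $\nu$ the *size* of an observation from $\bar P^\nu_g$ or $Q^\nu_g$. Both families have the following properties.

- Without knowing $g$, one can split an observation into independent observations of any sizes that add up to $\nu$. Independent observations can be merged.
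- Restrictions to disjoint intervals are independent. The restriction to an interval $I$, rescaled to $[0,1]$, has size $\nu|I|$ and parameter $g_I$, the rescaled restriction of $g$.
- The squared Hellinger distance between the laws at $g$ and $g'$ is at most $\nu\|g-g'\|_2^2/4$. For $\bar P$ this holds because $\theta\mapsto\sqrt{q_\theta}$ has speed $1/2$ in $L_2(\mu)$.

Fix an integer $p\ge1$. "Polynomial" on $[0,1]$ will mean a polynomial of degree less than $p$, identified with its coefficients in the orthonormal Legendre basis $\varphi_1,\dots,\varphi_p$. Let $\Pi_d$ be the $L_2$ projection on piecewise polynomials on $d$ equal intervals. For $d$ a power of two, put
$$\omega_d(g)=\max_{1\le2^j\le d}2^{-jp}\,\|g-\Pi_{d/2^j}\,g\|_2 .$$
The standard approximation bound $\|g-\Pi_kg\|_2\lesssim k^{-s}\|g\|_{H^s}$ gives
$$\omega_d(g)\lesssim d^{-s}\|g\|_{H^s},\qquad0\le s\le p.\tag{1}$$
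Finally, let $\mathcal H$ be the set of $g:[0,1]\to J$ with $|g(t)-g(t')|\le C_0|t-t'|^{\alpha_0}$, for fixed $C_0,\alpha_0>0$.

**Proposition 2.** Let the *source* $\mathsf S$ be one of $\bar P$ and $Q$, and let the *target* $\mathsf T$ be the other. Fix $p$, $A>0$, $\delta\in(0,1/4)$ and $\kappa\in[0,1/4]$. For all large real $n$ there are a power of two $d\asymp n^{1-\kappa}$, a Markov kernel $\mathsf K$, and a deterministic map $g\mapsto\tilde g$ such that, for all $g\in\mathcal H$ and all $m$,
$$\|\tilde g-g\|_2\lesssim\|g-\Pi_dg\|_2$$
and
$$\big\|(\mathsf K\mathsf S_g^n)^{\otimes m}-(\mathsf T_{\tilde g}^{(1-3\delta)n})^{\otimes m}\big\|_{TV}\lesssim mn^{-A}+1\{\kappa=0\}\sqrt{mn}\,\omega_d(g).$$

We first deduce Theorem 3. Outside an event of probability $e^{-cn}$, a sample of size $n$ yields a Poisson observation of size $(1-\delta/10)n$. Likewise, a Poisson observation of size $(1+\delta/10)n$ yields a sample of size $n$.

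Apply Proposition 2 in each direction, with $\kappa=0$ and with $\delta/10$ in place of $\delta$. Use the Hellinger bound to replace $\tilde g$ by $g$. Both distances in Theorem 3 are then at most
$$Cmn^{-A}+C\sqrt{mn}\,\omega_d(g),\qquad d\asymp n.\tag{2}$$

For $r>1/2$, composition with a smooth function maps bounded subsets of $H^r$ to bounded subsets (Runst and Sickel, 1996, Chapter 5), and $H^r$ embeds in a Hölder space. So the functions $\Gamma\circ f$, $f\in\mathcal F$, are bounded in $H^r$ and lie in some class $\mathcal H$. Taking $p\ge r$ and $A=2r$ in (1) and (2) proves the theorem, whose bound is trivial when $mn^{1-2r}>1$. ∎

### 5.3 Proof of Proposition 2

We need three lemmas, which are proved in Section 8. The first reduces the source to finitely many coordinates with little loss of information.

**Lemma 2 (Summary).** A source observation of size $\nu$ has a finite-dimensional statistic, its *summary*, whose law depends on $g$ only through a vector $v(g)$. The coordinates are independent, and they are either $N(v_i,1/\nu)$ or $\mathrm{Pois}(\nu v_i)$ with $v_i>0$. Let $\Sigma$ be the identity in the first case and $\mathrm{diag}(v)$ in the second.

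On functions with values in a compact neighbourhood of $J$, the map $v$ is Lipschitz for the $L_2$ norm, and it is smooth on polynomials. There is a smooth polynomial-valued map $\psi$, defined near $\{v(\theta):\theta\in J\}$, such that $\psi(v(\pi))=\pi$ for all polynomials $\pi$ close to a constant in $J$. Its Jacobian satisfies
$$(1-\delta)\,\psi'^{\top}\psi'\preceq\Sigma^{-1}\quad\text{at }v(\theta),\ \theta\in J.\tag{3}$$

Fix $\theta\in J$ and $\lambda\ge1$, and put $v_0=v(\theta)$. Let $S_w$ be the law of the summary of size $\lambda$ at $v=v_0+w/\sqrt\lambda$. Let $T_w$ be the law of the target of size $(1-\delta)\lambda$ with parameter $\psi(v_0+w/\sqrt\lambda)$.

For a multi-index $\alpha$, let $a_\alpha$ and $b_\alpha$ be the coefficients of $w^\alpha$ in the Taylor expansions of $dS_w/dS_0$ and $dT_w/dT_0$ at zero. They have mean zero for $\alpha\ne0$. From now on $\alpha$ ranges over $1\le|\alpha|\le M$, for a fixed integer $M$.

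**Lemma 3 (Coupling).** Fix $k\ge1$.

1. Uniformly in $\theta\in J$ and $\lambda\ge1$, we have $\|b_\alpha\|_{L_k(T_0)}\le C$, and the two expansions of order $M$ have $L_1$ remainders at most $C|w|^{M+1}$ for $|w|\le c$.
2. For every $\eta>0$ there is $\lambda_0\ge1$ such that, for all $\lambda\ge\lambda_0$ and $\theta\in J$, some coupling $(\xi,\zeta)$ of $S_0$ and $T_0$ satisfies
$$\|\epsilon_\alpha\|_{L_k(T_0)}\le\eta\ \text{ for all }\alpha,\qquad\text{where }\ \epsilon_\alpha(\zeta)=\mathbb E[a_\alpha(\xi)|\zeta]-b_\alpha(\zeta).$$

**Lemma 4 (Coin).** Let $\Phi$ be a polynomial in $w$ of degree at most $M$, with $\Phi(0)=0$ and coefficients bounded by $R\ge1$. From a source observation of size $C_1R^2\lambda$ with $v(g)=v_0+w/\sqrt\lambda$, one can generate a random sign whose mean is
$$\Phi(w)+O\big((R|w|)^{M+1}\big)\quad\text{whenever }R|w|\le c.$$
The constants do not depend on $\theta$, $\lambda$ or $R$.

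**Choice of constants.** Put $a=\min(1/8,\alpha_0/2)$ and take $M$ with $a(M+1)\ge2A+2$. Take an integer $h\ge4$ so large that, with $\varrho=3\cdot2^{-h/2}$,
$$ah\ge A+1,\qquad\varrho\le16^{-(A+1)},\qquad\varrho<16^{-p},$$
and also $\kappa h\ge2A+2$ if $\kappa>0$. A small constant $\eta>0$ will be fixed in Step 3. Let $\lambda_0$ be given by Lemma 3 for this $\eta$ and $k=2h$.

Put $D=\lceil n^\kappa\rceil$, and choose the power of two $d$ so that
$$\lambda=\frac{(1-2\delta)n}{dD}\in[\lambda_0,2\lambda_0).$$
A *block of level $j$* is a dyadic interval of length $2^j/d$. Blocks of level zero are called *cells*. The top level $j_*$ is the largest one whose blocks have length at most $n^{-1/2}$. Note that $2^{j_*}\gtrsim n^{1/4}$.

**Step 1: splitting and localization.** Split the observation into the following independent parts:

- a pilot part of size $\delta n$;
- a reserve of size $\delta2^{-j/2}n/4$ for each level $0\le j\le j_*$;
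- a main part of size $(1-2\delta)n$.

The reserves have total size less than $\delta n$. On a block of level $j$, the $j$th reserve has size at least $\lambda\gamma_j$, where
$$\gamma_j=\delta\,2^{j/2}D/4 .$$
On each cell, split the main part into $D$ *slots* of size $\lambda$. There are $dD\le n$ slots.

On each top block $I$, the pilot summary estimates $v(g_I)$ to within $n^{-1/8}$, except with probability $Ce^{-cn^{1/4}}$. Choose $\theta$ in a finite $1/n$-net of $J$ so that $v(\theta)$ is closest to this estimate. The map $\theta\mapsto v(\theta)$ is bi-Lipschitz on $J$ by Lemma 2, and $g$ oscillates by $O(n^{-\alpha_0/2})$ on $I$. Hence
$$\sup_I|g-\theta|\lesssim n^{-a}.\tag{4}$$

We condition on the pilots of all machines and assume (4) for all their top blocks, at a cost of $O(mn^{-A})$. Within a top block we use its value $\theta$ and $v_0=v(\theta)$. The polynomial projection of $g$ on any sub-block also satisfies (4), because this projection is bounded on $L_\infty$ and preserves constants.

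On each cell $I$ define $\tilde g_I=\psi(v(g_I))$. This does not depend on the pilot. Since $\psi\circ v$ is Lipschitz and fixes polynomials, $\|\tilde g-g\|_2\lesssim\|g-\Pi_dg\|_2$.

For a slot $s$ in the cell $I$, put $w_s=\sqrt\lambda\,(v(g_I)-v_0)$, so that $|w_s|\lesssim n^{-a}$. It suffices to make the slots output independent draws from the laws $T_{w_s}$. Merging these gives a target observation with parameter $\tilde g$ and size $(1-\delta)(1-2\delta)n\ge(1-3\delta)n$.

**Step 2: an ideal rule.** Declare each slot *exceptional* with probability $\eta$, independently, and *regular* otherwise.

A regular slot computes its summary $\xi$ and outputs a draw from the conditional law of $\zeta$ given $\xi$ in Lemma 3. The output has $T_0$-density $\mathbb E[(dS_{w_s}/dS_0)(\xi)|\zeta]$. Up to an $L_1$ error $O(|w_s|^{M+1})$, this equals
$$1+\sum_\alpha(b_\alpha+\epsilon_\alpha)w_s^\alpha.\tag{5}$$

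An exceptional slot ignores its data and draws $\zeta,\zeta'$ independently from $T_0$. Define
$$c_\alpha=b_\alpha-\frac{1-\eta}\eta\,\epsilon_\alpha,\qquad\Phi_s(w)=\sum_\alpha\big(c_\alpha(\zeta)-c_\alpha(\zeta')\big)w^\alpha,$$
$$R_s=1+\sum_\alpha\big(|c_\alpha(\zeta)|+|c_\alpha(\zeta')|\big).$$
Put $R_s=0$ for regular slots. Lemma 3 bounds the $L_{2h}$ norms of the $c_\alpha$, so
$$\mathbb ER_s^{2h}\le C\eta,\quad\text{with $C$ independent of $\eta$ and $\lambda$.}\tag{6}$$

In the ideal rule the exceptional slot receives an independent sign with mean $\Phi_s(w_s)$, clipped to $[-1,1]$. It outputs $\zeta$ if the sign is positive and $\zeta'$ otherwise. The $c_\alpha$ have mean zero, so without clipping the output would have $T_0$-density
$$1+\sum_\alpha c_\alpha w_s^\alpha.\tag{7}$$
Clipping changes this by at most $\mathbb E|\Phi_s(w_s)|^{2h}\lesssim n^{-2ah}$ in $L_1$.

In the mixture of (5) and (7), with weights $1-\eta$ and $\eta$, the terms $\epsilon_\alpha$ cancel. What remains is $1+\sum_\alpha b_\alpha w_s^\alpha$. Under the ideal rule the outputs are therefore independent, and each is within $O(n^{-A-1})$ of $T_{w_s}$ in total variation.

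**Step 3: obtaining the signs from the reserves.** Let $s$ be an exceptional slot in the cell $I$, and let $I'\supseteq I$ be a block of level $j$. If $j=0$, let $G$ be the identity. If $j\ge1$, define $G(z)$ as follows: regard $\psi(z)$ as a polynomial on $I'$, restrict it to $I$, rescale, and apply $v$.

Then $G(v_0)=v_0$. The derivatives of $G$ near $v_0$ are bounded uniformly in $I$ and $I'$, because restriction is a uniformly bounded linear map on polynomials. Put
$$w^*=\sqrt\lambda\,(v(g_{I'})-v_0),\qquad w_{s,j}=\sqrt\lambda\,\big(G(v_0+w^*/\sqrt\lambda)-v_0\big).$$
In particular $w_{s,0}=w_s$.

View $\Phi_s(w_{s,j})$ as a function of $w^*$. Its Taylor polynomial of order $M$ has no constant term and has coefficients at most $CR_s$, and the remainder is $O(R_s|w^*|^{M+1})$. By Lemma 4, a portion of size $\lambda\nu_s$ of the reserve on $I'$, where $\nu_s=C_2R_s^2$, produces a sign with mean
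$$\Phi_s(w_{s,j})+O(n^{-A-1})\quad\text{whenever }R_s\le n^{a/2}.\tag{8}$$
Here $C_2\ge1$ does not depend on $j$, $\eta$ or $\lambda$. We call $\nu_s$ the *demand* of the slot.

The reserves are allocated from level zero upwards. A block of level $j$ serves all its unserved exceptional slots if their total demand is at most $\gamma_j$, using independent portions of its reserve. Otherwise it serves none of them.

Let $U_j$ be the demand left unserved by a block of level $j$, and let $u_j=\mathbb EU_j^h$. Either $U_j=0$ or $U_j>\gamma_j$. By (6) and Minkowski's inequality, $u_0\le C\eta D^h$, and the mean demand of a cell is at most $C\eta D$. We now fix $\eta$ so small that
$$u_0\le2^{-h-1}\gamma_0^h$$
and the mean demand of a cell is at most $\gamma_0/2$.

We claim that $u_j\le3^j2^{-h-1}\gamma_0^h$ for all $j$. If this holds at level $j$, Markov's inequality gives
$$\mathbb P(U_j>0)\le u_j/\gamma_j^h\le2^{-h-1}\varrho^j.\tag{9}$$
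The demands $U,U'$ left by the two halves of a block of level $j+1$ are independent, and
$$U_{j+1}^h\le(U+U')^h\le U^h+U'^h+2^h\big(U^h1\{U'>0\}+U'^h1\{U>0\}\big).$$
Taking expectations and using (9) gives $u_{j+1}\le3u_j$, which proves the claim.

It follows that a given slot is served at level $j\ge1$ with probability at most $\varrho^{j-1}$. It is exceptional and never served with probability at most $\varrho^{j_*}\lesssim n^{-A-1}$, in which case it uses a fair sign. This completes the definition of $\mathsf K$.

**Step 4: comparison with the ideal rule.** Condition also on the choice of the exceptional slots and on their pairs $(\zeta,\zeta')$. These variables are independent of the reserves, and they determine the allocation. The signs are therefore conditionally independent, and independent of the outputs of the regular slots.

Outside an event of probability $O(mn^{-A})$, every exceptional slot on every machine is served, at some level $j(s)$, and has $R_s\le n^{a/2}$. By (8) we may then take the means of the signs to be exactly $\Phi_s(w_{s,j(s)})$, at a further cost of $O(mn^{-A})$.

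Suppose first that $\kappa>0$. By the Marcinkiewicz–Zygmund inequality, the demand of a cell exceeds $\gamma_0$ with probability $O(D^{-h/2})=O(n^{-A-1})$. Outside an event of probability $O(mn^{-A})$, all exceptional slots are served at level zero. The signs then have their ideal means, and the proposition follows.

Now let $\kappa=0$. Both $\Phi_s(w_s)$ and $\Phi_s(w_{s,j(s)})$ lie in $[-1/2,1/2]$ for large $n$. The Kullback–Leibler divergence between the two signs is thus at most $CR_s^2|w_{s,j(s)}-w_s|^2$.

Let $\pi=\Pi_{d/2^j}\,g$, with $j\ge1$. Since $G(v(\pi_{I'}))=v(\pi_I)$, the Lipschitz properties of $v$ and $G$ give
$$|w_{s,j}-w_s|\lesssim\|g_I-\pi_I\|_2+\|g_{I'}-\pi_{I'}\|_2 .$$
Summing squares over the slots of one machine gives
$$\sum_s|w_{s,j}-w_s|^2\lesssim d\,\|g-\pi\|_2^2\le n\,4^{jp}\omega_d(g)^2.$$
By the Cauchy–Schwarz inequality, $\mathbb E[R_s^21\{j(s)=j\}]\lesssim\varrho^{(j-1)/2}$. The expected sum of the divergences over all $m$ machines is therefore at most
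$$Cmn\,\omega_d(g)^2\sum_{j\ge1}\varrho^{(j-1)/2}4^{jp}\lesssim mn\,\omega_d(g)^2.$$
Pinsker's and Jensen's inequalities finish the proof. ∎

## 6 Proofs of the estimation results

### 6.1 Proof of Theorem 4

Write $\rho_Q(\nu,L)$ to show the size and the radius. This risk is nonincreasing in $\nu$ and nondecreasing in $L$. Rescaling the data shows that $\rho_Q(\nu,tL)=t^2\rho_Q(t^2\nu,L)$. Hence, for $t\ge1$,
$$\rho_Q(\nu/t,L)\le t\,\rho_Q(\nu,L),\qquad\rho_Q(\nu,tL)\le t^2\rho_Q(\nu,L).\tag{10}$$

We may assume that $\varepsilon\le r$. Put $\kappa=\varepsilon/(8r)$ and $k_n=\lceil n^{1-2\kappa}\rceil$, so that $k_n^{-2r}\ll\rho_Q$. Let $S$ be the projection on the span of $e_1,\dots,e_{k_n}$. All estimators may be projected on a fixed $L_2$ ball containing the parameter set. Total variation errors of order $o(n^{-2r})$ are then negligible.

**Upper bound.** Pass to a Poisson observation and apply Proposition 2 with this $\kappa$, with $p\ge r$ and with $A$ large. Up to a negligible error, the machines obtain white noise observations of size $(1-4\delta)n$ with a common drift $\tilde g$. It satisfies $\|\tilde g-\Gamma\circ f_u\|_2\lesssim d^{-r}$, where $d\gg k_n$.

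Each machine keeps the coefficients along $e_1,\dots,e_{k_n}$ and replaces the others by pure noise. The drift becomes $S\tilde g$. It lies in $U(L+C(k_n/d)^r)$ and is within $Ck_n^{-r}$ of $u$. Running a Gaussian protocol gives
$$\rho_P^{1/2}\le\rho_Q\big((1-4\delta)n,\,L+o(1)\big)^{1/2}+o(\rho_Q^{1/2}).$$
By (10), and since $\delta$ is arbitrary, $\limsup\rho_P/\rho_Q\le1$.

**Lower bound in regression.** From $Q_u^{(1+\delta)n}$ each machine can produce white noise with drift $g=g_0+Su$. These functions lie in a fixed class $\mathcal H$. By (1) with $s=p$ and $d\asymp n$, we have $\omega_d(g)\lesssim(k_n/n)^p$.

For large $p$ and $A$ the error (2) is therefore negligible, and the machines obtain samples with parameter $f_{Su}$. Since $Su\in U(L)$ and $\|Su-u\|_2\le Lk_n^{-r}$,
$$\rho_Q\big((1+\delta)n,L\big)^{1/2}\le\rho_P^{1/2}+o(\rho_Q^{1/2}).\tag{11}$$
By (10), $\liminf\rho_P/\rho_Q\ge1$.

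**Lower bound in density estimation.** Use the drift $2+Su$. The conversion produces a Poisson process whose intensity per unit size, $(2+Su)^2/4$, has integral at least one. It therefore yields a sample of size $n$ from the normalized density. This density is $f_z$, where
$$z=\frac{Su}{(1+\|Su\|_2^2/4)^{1/2}}\in U(L).$$

The inverse map $z\mapsto z(1-\|z\|_2^2/4)^{-1/2}$ has Lipschitz constant $(1+L_0^2/4)^{3/2}$ on the ball that corresponds to $\|Su\|_2\le L_0$. Project an estimate of $z$ on that ball and apply the inverse map. This proves (11) with two changes:

- $\rho_P$ is multiplied by $(1+L_0^2/4)^3$;
- the Gaussian risk on the left is taken over $U(L)\cap\{\|u\|_2\le L_0\}$.

The choice $L_0=L$ completes the proof. ∎

### 6.2 Proof of Theorem 5

Put $E=2NB\log2$ and define $K$ by $K^{2r+2}=(1+r)^2L^2E/r$. The claimed risk equals
$$\rho^*=\frac{rK^2}{(1+r)E}\asymp K^{-2r}.$$
The assumptions give $\rho^*\ge n^{-2r+c}$, $B\ll K$, and $mB/K\asymp K^{2r+1}/n\ge n^c$.

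We show that $\rho_Q\sim\rho^*$, with a lower bound that holds on $U(L)\cap\{\|u\|_2\le L_0\}$ for every $L_0>0$. Theorem 4 then gives the result in regression. In density estimation it follows from the last paragraph of Section 6.1, on letting $\delta$ and $L_0$ tend to zero.

**Lower bound.** Fix $\eta\in(0,1)$. Let $u_j=0$ for $j>K$. For $j\le K$ let the $u_j$ be independent $N(0,\tau_j^2)$, with
$$\tau_j^2=(1-\eta)\frac{\rho^*}K\Big(\frac Kj\Big)^r.$$
Then $\sum_jj^{2r}\tau_j^2\to(1-\eta)L^2$, $\max_jj^{2r}\tau_j^2\lesssim1/K$ and $\sum_j\tau_j^2\lesssim K^{-r}$. By Gaussian concentration, the prior mass outside $U(L)\cap\{\|u\|_2\le L_0\}$ is at most $e^{-K^c}$. That set therefore contributes $o(\rho^*)$ to the Bayes risk of a bounded estimator.

The van Trees inequality (Gill and Levit, 1995) gives $\mathbb E(\hat u_j-u_j)^2\ge(\mathbb E\mathcal I_j+\tau_j^{-2})^{-1}$. By Lemma 1, $\sum_j\mathcal I_j\le E$ for every protocol with $mB$ bits. By the Cauchy–Schwarz inequality the Bayes risk is at least
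$$\frac{\lfloor K\rfloor^2}{E+\sum_j\tau_j^{-2}}\sim\frac{K^2}{E+E/(r(1-\eta))}.$$
As $\eta\to0$, the ratio of the right-hand side to $\rho^*$ tends to one.

**Upper bound, low frequencies.** Let $K_0=\lfloor K/\log n\rfloor$. Each machine spends $B/\sqrt{\log n}$ bits on the coefficients with $j\le K_0$. A coefficient can be sent with mean squared rounding error $O(N^{-2})$ using $O(\log n)$ bits.

Assign the coefficients to the machines cyclically. Each is then received from at least $c\min\{m,\,mB/(K_0\log^{3/2}n)\}$ machines. Averaging gives a total risk of order
$$\frac{K_0}N+\frac{K_0^2\log^{3/2}n}{NB}\ll\rho^*.$$

**Upper bound, high frequencies.** We use a random Gaussian codebook, a standard device of rate–distortion theory. For $K_0<j\le K$ let $V=\mathrm{diag}(1-(j/K)^r)$, and put $\bar V=\mathrm{tr}\,V\sim rK/(1+r)$. Let $x\sim N(z,\mathrm{Id})$ be $\sqrt n$ times a machine's coefficients in this range. Its mean satisfies $|z|^2\le nL^2K_0^{-2r}\le Kn^{-c}$.

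Let $B'\sim B$ be the number of remaining bits. The shared randomness gives each machine its own $2^{B'}$ independent $N(0,V)$ vectors. The machine sends the index of the vector $y$ that maximizes $y\cdot x$.

Put $\sigma^2=x^\top Vx$. Given $x$, we have $y=\xi Vx/\sigma+y^\perp$. Here $\xi$ is the maximum of $2^{B'}$ standard normal variables, and $y^\perp$ is independent of $\xi$, centred, and has covariance at most $V$. Recall that $(\mathbb E\xi)^2\sim2B\log2$ and $\mathbb E\xi^2\lesssim B$.

The estimator is the average of the $m$ selected vectors, multiplied by $\sqrt{\bar V/n}/\mathbb E\xi$. Since $\mathbb E|y|^2\le\bar V+O(B)$, its total variance is at most $(1+o(1))\bar V^2/E$.

Its mean is $n^{-1/2}\mathbb EF(x)$, where $F(x)=\bar V^{1/2}Vx/\sigma$ is odd and has Jacobian
$$F'(x)=\bar V^{1/2}\big(V/\sigma-Vxx^\top V/\sigma^3\big).$$
For $x\sim N(tz,\mathrm{Id})$ with $0\le t\le1$, and any vector $e$ with $|e|\le1$,
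$$\mathbb E(\sigma^2-\bar V)^2\lesssim K+|z|^4,\qquad\mathbb E\sigma^{-6}\lesssim K^{-3},\qquad\mathbb E(e\cdot x)^4\lesssim1+|z|^4.$$
The middle bound holds because $2\sigma^2$ is stochastically larger than a chi-squared variable with $\lfloor cK\rfloor$ degrees of freedom. By the Cauchy–Schwarz inequality,
$$\|\mathbb EF'(x)-V\|_{op}\lesssim K^{-1/2}+|z|^2/K\lesssim n^{-c}.$$

Integrating over $t$ shows that the mean of the estimator differs from $Vz/\sqrt n$ by $O(n^{-c}K_0^{-r})=o(K^{-r})$. We estimate the coefficients with $j>K$ by zero. The squared bias over all $j>K_0$ is then at most $(1+o(1))L^2K^{-2r}$. Finally, $\bar V^2/E+L^2K^{-2r}\sim\rho^*$. ∎

## 7 Verification of examples

In the first five models of Proposition 1, every derivative $\partial_\theta^j\ell_\theta(x)$ is a polynomial in $x$ of degree at most two, with coefficients that are locally bounded in $\theta$. All moments of $X$ are locally bounded as well. In the Student model
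$$\ell_\theta(x)=\text{const}-\tfrac{k+1}2\log\big(1+(x-\theta)^2/k\big),$$
and every derivative in $\theta$ is bounded.

Identifiability is clear in each case. In the order of the table, the Fisher informations are
$$1,\qquad\frac1\theta,\qquad\frac1{\theta(1-\theta)},\qquad\frac1\theta,\qquad\frac1{2\theta^2},\qquad\frac{k+1}{k+3}.$$
They are positive and give the stated functions $\Gamma$. ∎

## 8 Auxiliary lemmas

### 8.1 Proof of Lemma 2

For the white noise source, take the first $p$ Legendre coefficients and let $\psi$ be the identity.

For the Poisson source, take the counts in the sets $E_i$ of a finite partition of $[0,1]\times\mathcal X$, discarding null sets. Then $v_i(g)=\int_{E_i}q_{g(t)}(x)\,dt\,\mu(dx)$. The Lipschitz and smoothness properties of $v$ follow from the smoothness of $\theta\mapsto q_\theta$ in $L_1(\mu)$.

Put $F(\pi)=2\sqrt{v(\pi)}$ for polynomials $\pi$. The functions $\dot\ell_\theta(x)\varphi_j(t)$ are orthonormal for the finite measure $q_\theta(x)\,dt\,\mu(dx)$. At the constant $\theta$, the matrix $F'^\top F'$ is the Gram matrix of their conditional expectations given the partition.

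Along an increasing sequence of partitions that generates the Borel sets, this matrix increases to the identity by martingale convergence. It is continuous in $\theta$. By Dini's theorem we therefore have $F'^\top F'\succeq(1-\delta)\mathrm{Id}$ on $J$ from some partition onwards.

In particular, there is $c>0$ such that $v(\theta)\ne v(\theta')$ for $0<|\theta-\theta'|<c$, and this persists under refinement. By identifiability, every pair in $J$ with $|\theta-\theta'|\ge c$ is separated by some partition in the sequence. By compactness one partition separates all of them.

For that partition, $F$ is an immersion at the constants in $J$ and is injective on this compact set. It is therefore an embedding of a neighbourhood of the set. By the tubular neighbourhood theorem, the nearest-point projection onto its image is well defined and smooth near $F(J)$.

Define $\psi(v)$ as $F^{-1}$ of the projection of $2\sqrt v$. Then $\psi(v(\pi))=\pi$, and at $v(\theta)$
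$$\psi'=(F'^\top F')^{-1}F'^\top\Sigma^{-1/2}.$$
Hence $\psi'\Sigma\psi'^\top=(F'^\top F')^{-1}\preceq(1-\delta)^{-1}\mathrm{Id}$, which is equivalent to (3). ∎

### 8.2 Proof of Lemma 3

Let $\Lambda(w)$ be the log-likelihood ratio of either family. The Fisher information matrices at zero are $\mathcal J_S=\Sigma^{-1}$ and $\mathcal J_T=(1-\delta)\psi'^\top\psi'$. By (3), $\mathcal J_T\preceq\mathcal J_S$.

Suppose that the family is Poisson. Its intensity has the form $\lambda\exp l(y,w/\sqrt\lambda)$. With $y_i$ denoting the points of the process,
$$\partial^\beta\Lambda(0)=\lambda^{-|\beta|/2}\Big(\sum_i\partial^\beta l(y_i,0)-\lambda\int\partial^\beta e^{l}\Big).$$
The $j$th cumulant of a Poisson sum $\sum_i\phi(y_i)$ is $\lambda\int\phi^je^l$. Together with Assumption 1 this gives the following, uniformly in $\theta\in J$, where $\mathcal J$ is the information matrix of the family.

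- The score $Z=\nabla\Lambda(0)$ has bounded moments of all orders and is asymptotically $N(0,\mathcal J)$.
- The Hessian of $\Lambda$ at zero is $-\mathcal J+O(\lambda^{-1/2})$ in every $L_k$.
- Each higher derivative is $O(\lambda^{-1/2})$ in every $L_k$.

For a Gaussian family, $\Lambda(w)=x(w)\cdot G_0-|x(w)|^2/2$ with $G_0$ standard normal and $x(0)=0$. The derivatives of $x$ of order $j$ are $O(\lambda^{(1-j)/2})$, so the same three statements hold.

Each $\partial^\alpha e^{\Lambda}$ equals $e^\Lambda$ times a fixed polynomial in the derivatives of $\Lambda$. This bounds the $L_k$ norms of the Taylor coefficients. The same moment bounds hold at each small $w$, under the law at $w$. They bound the $L_1$ norms of the derivatives of order $M+1$, and the first assertion follows.

For the second assertion, let $H^S_\alpha(z)$ be the coefficient of $w^\alpha$ in $\exp(w\cdot z-w^\top\mathcal J_Sw/2)$, and define $H^T_\alpha$ in the same way. It suffices to consider a sequence along which $\lambda\to\infty$ and $\theta$ converges. We evaluate $\mathcal J_S$ and $\mathcal J_T$ at the limit. The three statements above give
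$$a_\alpha-H_\alpha^S(Z_S)\to0,\qquad b_\alpha-H_\alpha^T(Z_T)\to0\quad\text{in every }L_k .$$

Let $G_T\sim N(0,\mathcal J_T)$, and let $G_S$ be $G_T$ plus an independent $N(0,\mathcal J_S-\mathcal J_T)$ vector. The generating functions show that
$$\mathbb E[H_\alpha^S(G_S)|G_T]=H_\alpha^T(G_T).$$

By Skorokhod's representation theorem and gluing, there are Markov chains $\xi\to G_S\to G_T\to\zeta$ with $\xi\sim S_0$ and $\zeta\sim T_0$, such that $Z_S(\xi)-G_S\to0$ and $Z_T(\zeta)-G_T\to0$ in probability. The moment bounds give convergence in every $L_k$. Conditional expectation is a contraction, so in $L_k$
$$\mathbb E[a_\alpha(\xi)|\zeta]=\mathbb E[H^S_\alpha(G_S)|\zeta]+o(1)=\mathbb E[H^T_\alpha(G_T)|\zeta]+o(1)=b_\alpha(\zeta)+o(1).\qquad∎$$

### 8.3 Proof of Lemma 4

Put $\nu=C_3^2R^2\lambda$, for a large constant $C_3$, and let $y=\sqrt\nu\,(v_i-v_{0,i})=C_3Rw_i$. From the $i$th coordinate $X$ of a summary of size $\nu$, form the complex variable
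$$U=\begin{cases}\exp\big(\mathrm i\sqrt\nu\,(X-v_{0,i})+\tfrac12\big)&\text{for a Gaussian summary,}\\[2pt]\exp\big(\mathrm iX/\sqrt\nu-\nu v_{0,i}(e^{\mathrm i/\sqrt\nu}-1)\big)&\text{for a Poisson summary.}\end{cases}$$
In both cases $|U|\le C$ and $\mathbb EU=e^{by}$, with $b=\mathrm i$ and $b=\sqrt\nu\,(e^{\mathrm i/\sqrt\nu}-1)$ respectively. Note that $1/2\le|b|\le1$.

From $M$ independent copies of $U$, form
$$\hat y=\mathrm{Re}\Big(\frac1b\sum_{j=1}^M\frac{(-1)^{j+1}}j\prod_{l=1}^j(U_l-1)\Big).$$
Then $|\hat y|\le C$. The Taylor series of the logarithm gives $\mathbb E\hat y=y+O(|y|^{M+1})$ for $|y|\le1/2$.

Doing this for all coordinates and dividing by $C_3R$ gives a vector $\hat w$ with
$$|\hat w|\le\frac C{C_3R},\qquad\mathbb E\hat w=w+O(R^M|w|^{M+1}).$$

Take $M$ independent copies $\hat w^{(1)},\dots,\hat w^{(M)}$, which requires total size $M^2\nu$. Replace each monomial $w_{i_1}\cdots w_{i_l}$ of $\Phi$ by $\hat w^{(1)}_{i_1}\cdots\hat w^{(l)}_{i_l}$, and call the result $\hat\Phi$. Then $\mathbb E\hat\Phi=\Phi(w)+O((R|w|)^{M+1})$. Since $\Phi$ has no constant term, $|\hat\Phi|\le C/C_3\le1$ for large $C_3$. Output a sign with conditional mean $\hat\Phi$. ∎
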